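\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{The Optimal Competitive Ratio for $\alpha$-Subadditive Online
Combinatorial Auctions is $\Theta(1/\alpha^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A valuation is $\alpha$-subadditive if the union of two bundles is worth at
most $\alpha$ times the sum of their values. We prove that the optimal
competitive ratio for independent $\alpha$-subadditive buyers lies between
$1/(8\alpha^2)$ and $1/(2\alpha^2+\alpha)$. A rule that may take items back
loses only a factor $4\alpha$, so irrevocability alone costs an unbounded
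factor. The upper bound holds for a fixed, known arrival order, no matter how
finely the items can be divided. For subadditive buyers it equals $1/3$.
The proof shows that two executions of an online rule can almost never cover
a buyer's bundle between them. Four executions can, and this gives the
matching rule.
\end{abstract}

\section{Introduction}

A seller owns a finite set $M$ of items, each divided into $k$ equal units.
A bundle is a vector $B\in\{0,1/k,\ldots,1\}^M$, and the union $B\oplus B'$ is
the coordinatewise minimum of $B+B'$ and $1$. The usual model of indivisible
items is the case $k=1$. Buyers $1,\ldots,n$ have independent valuations
$v_t$ with known distributions. When buyer $t$ arrives, an online rule learns
$v_t$ and permanently gives her a bundle $B_t$ of unsold units. We compare
$\ALG=\sum_t v_t(B_t)$ with the welfare $\OPT$ of a prophet who sees all
valuations in advance. Every valuation is monotone and has $v(0)=0$. For
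$\alpha\geq 1$, it is \emph{$\alpha$-subadditive} if
\[
  v(B\oplus B')\leq\alpha\bigl(v(B)+v(B')\bigr)
  \qquad\text{for all bundles } B,B'.
\]
The case $\alpha=1$ is subadditivity. Larger $\alpha$ permits complements.
For example, the $p$th power of a subadditive valuation is
$2^{p-1}$-subadditive for $p\geq 1$.

The optimal ratio is $1/2$ for a single item~\cite{KS77,SC84} and for XOS
valuations~\cite{FGL}. For subadditive valuations, Correa and
Cristi~\cite{CC} obtained the first constant, $1/6$. MacRury et
al.~\cite{MNPSSS} made this guarantee efficient, and Kroll et al.~\cite{KMRS}
raised it to $1/4$. In the other direction, Cristi and Zhang~\cite{CZ} showed
that $1/2$ is not attainable and announced an upper bound of about
$0.444211$. Kroll et al.\ prove an upper bound of about $0.460$.

These guarantees apply subadditivity in two rounds. One round resolves
contention among buyers, as in Feige's offline rounding~\cite{Feige}. The
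other, the mirror lemma of~\cite{CC}, pays for deciding online. For
$\alpha$-subadditive buyers each round costs at least a factor $\alpha$. We
show that no rule can avoid the second round.

\begin{theorem}\label{thm:upper}
For every $\varepsilon>0$ there is an $n$ with the following property. For
all $\alpha\geq1$ and $k\geq1$, some instance with $n$ independent
$\alpha$-subadditive buyers and a fixed, known arrival order forces every
online rule to satisfy
\[
  \frac{\E[\ALG]}{\E[\OPT]}\leq\frac{1}{2\alpha^2+\alpha}+\varepsilon.
\]
\end{theorem}

\Cref{sec:rule} gives a rule with ratio $1/(8\alpha^2)$, so the optimal ratio
is $\Theta(1/\alpha^2)$. It also shows that the ratio rises to at least
$1/(4\alpha)$ if the seller may take items back from earlier buyers.
Irrevocability therefore costs a factor $\Omega(\alpha)$.

\paragraph{The subadditive case.}
For $\alpha=1$, \cref{thm:upper} gives the bound $1/3$, even when the items
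are divided arbitrarily finely. We do not determine the exact constant in
this case. By~\cite{KMRS} it lies between $1/4$ and $1/3$. Our theorem also
says nothing about a large supply when each buyer wants at most one unit of
each item, since the buyers below want all $k$ units.

\section{The instance}

We use a many-buyer form of the common-partition construction of~\cite{CZ}.
Kroll et al.~\cite{KMRS} use a related construction, which they credit to
Esfandiari and Hajiaghayi. For integers $n,a\geq2$, a \emph{cell} is a map
$c:[n]\to[a]$. Let $C$ be the set of cells. The items are the labelings
$x:C\to[n]$, and each cell $c$ splits them into the sets
\[
  A_t(c)=\{x\in M: x(c)=t\},\qquad t\in[n].
\]
A \emph{$(t,c)$-bundle} is a bundle that vanishes outside $A_t(c)$. It is
\emph{full} if it equals $1$ on $A_t(c)$. Two $(t,c)$-bundles, possibly
equal, are \emph{complementary} if their union is full.

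\paragraph{The value of a cell.}
A \emph{premium} for $(t,c)$ is a monotone function $g_{t,c}$ from
$(t,c)$-bundles to $[0,1]$ such that
\begin{equation}\label{eq:premium}
  g_{t,c}(B)+g_{t,c}(B')\geq1
  \qquad\text{whenever $B$ and $B'$ are complementary.}
\end{equation}
We choose the premiums in \cref{sec:welfare}. Put $V=2\alpha^2+\alpha$ and
\[
  f_{t,c}(B)=
  \begin{cases}
    0 & \text{if $B=0$,}\\
    V & \text{if $B$ is full,}\\
    1+(2\alpha-1)\,g_{t,c}(B) & \text{otherwise.}
  \end{cases}
\]
The full bundle is complementary to itself, so its premium is at least $1/2$.
Hence every $(t,c)$-bundle satisfies
\begin{equation}\label{eq:fbound}
  f_{t,c}(B)\leq 1+2V g_{t,c}(B).
\end{equation}

\paragraph{The buyers.}
Let $I_1,\ldots,I_n$ be independent and uniform in $[a]$. Buyer $t$ has access
to the cells with $c(t)=I_t$, and her valuation is
\[
  v_t(B)=\max_{c\,:\,c(t)=I_t} f_{t,c}\bigl(B\cdot\mathbf 1_{A_t(c)}\bigr).
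\]

\begin{lemma}
For any choice of premiums, each $v_t$ is monotone and $\alpha$-subadditive.
\end{lemma}
\begin{proof}
Both properties survive restriction to $A_t(c)$ and taking maxima, so it is
enough to check $f=f_{t,c}$. Nonzero bundles that are not full have values in
$[1,2\alpha]$, and $2\alpha\leq V$. Thus $f$ is monotone. If $B$ or $B'$ is
zero or full, then $B\oplus B'$ is one of the two and the inequality is
immediate. Otherwise both have value at least $1$. If their union is not full,
its value is at most $2\alpha\leq\alpha(f(B)+f(B'))$. If it is full, then
\eqref{eq:premium} gives $f(B)+f(B')\geq 2\alpha+1=V/\alpha$.
\end{proof}

\section{The offline and online welfare}\label{sec:welfare}

\paragraph{The prophet.}
The cell $c$ with $c(t)=I_t$ for all $t$ is accessible to everyone. Giving all
of $A_t(c)$ to buyer $t$ gives each buyer her maximum value. Thus $\OPT=nV$.

\paragraph{Plans.}
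A \emph{plan} chooses, as a function of $I_1,\ldots,I_t$, a cell $c_t$ with
$c_t(t)=I_t$ and a $(t,c_t)$-bundle $B_t$, subject to $\sum_t B_t\leq1$.
There are finitely many plans, and they do not depend on the premiums. Every
online rule induces a random plan with $\ALG=\sum_t f_{t,c_t}(B_t)$. To obtain
it, take a cell attaining the maximum in $v_t$ and discard the items outside
$A_t(c_t)$.

Fix a random plan. A \emph{history} of length $t$ is a sequence
$h=(c_1,B_1,\ldots,c_t,B_t)$ that occurs with probability $P(h)>0$. We call
$c_t$ and $B_t$ the cell and the bundle of $h$. We write $h^-$ for its prefix
of length $t-1$ and $W_h=B_1+\cdots+B_t$ for the amount sold. Since $I_t$ is
independent of the past,
\begin{equation}\label{eq:spread}
  \Pr(c_t=c\mid c_1,B_1,\ldots,c_{t-1},B_{t-1})\leq 1/a
  \qquad\text{for every cell $c$.}
\end{equation}

A \emph{pairing} is a symmetric function $\mu(h,h')\geq0$ on pairs of nonempty
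histories with two properties. First, $\mu(h,h')>0$ only if $h$ and $h'$ have
the same length, the same cell, and complementary bundles. We then call them
\emph{partners}. Second, the marginal $\mu(h)=\sum_{h'}\mu(h,h')$ is at most
$P(h)$. The \emph{mass} of $\mu$ is $|\mu|=\sum_h\mu(h)$, which is at most $n$.
The next lemma is proved in \cref{sec:pairings}.

\begin{lemma}\label{lem:pairing}
For every $\varepsilon>0$ there are $n$ and $a$ such that, for every $k$ and
every random plan, each pairing has mass at most $\varepsilon n$.
\end{lemma}

\paragraph{Choosing the premiums.}
Take $n$ and $a$ from \cref{lem:pairing} and fix a random plan. For each
$(t,c)$, let $p(B)=\Pr(c_t=c,\,B_t=B)$, and minimize $\sum_B p(B)g(B)$ over
nonnegative functions $g$ satisfying \eqref{eq:premium}. Replacing $g(B)$ by
the minimum of $1$ and $\min_{B'\geq B}g(B')$ preserves \eqref{eq:premium} and
does not increase the objective. Some minimizer is therefore a premium.

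This is a fractional vertex cover problem. By linear programming duality, its
value is half the total of a symmetric function $\nu\geq0$ on ordered
complementary pairs with $\sum_{B'}\nu(B,B')\leq p(B)$. For histories $h,h'$
of length $t$ with cell $c$ and bundles $B,B'$, set
\[
  \mu(h,h')=\nu(B,B')\,\frac{P(h)}{p(B)}\,\frac{P(h')}{p(B')}.
\]
Doing this for all $(t,c)$ defines a pairing. By \cref{lem:pairing}, the random
plan has premiums for which
\begin{equation}\label{eq:small}
  \E\Bigl[\sum_t g_{t,c_t}(B_t)\Bigr]=\frac{|\mu|}{2}\leq\frac{\varepsilon n}{2}.
\end{equation}
The left side is bilinear in the random plan and the premiums, and both range
over polytopes. The minimax theorem gives one choice of premiums for which it
is at most $\varepsilon n/2$ under every random plan.

\paragraph{The online upper bound.}
Use these premiums in the instance. By \eqref{eq:fbound} and \eqref{eq:small},
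every online rule has $\E[\ALG]\leq n+\varepsilon nV$. Dividing by $\OPT=nV$
proves \cref{thm:upper}.

\section{Every pairing has small mass}\label{sec:pairings}

We now prove \cref{lem:pairing}. We fix the labels of half of the cells and
draw the remaining labels at random, so that each history has sold some
expected amount of the resulting item. The fixed labels produce a small set of
histories that have sold almost all of it. Their partners must have sold almost
none. The random labels show that histories of this second kind are too rare
to supply these partners.

Let $s$ be a large integer depending on $\varepsilon$, and set
\[
  n=2^s,\qquad d=2s,\qquad R=\lceil\sqrt s\,\rceil,\qquad N=4n/s^2.
\]
We choose $a\geq n^3$ last. Suppose that some pairing has $|\mu|>\varepsilon n$.

The \emph{run} is the random sequence of histories of lengths $1,\ldots,n$.
For a function $\pi$ on histories with $0\leq\pi\leq P$, the
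\emph{$\pi$-weight} of $h$ is $\pi(h)/P(h)\in[0,1]$. For a set $S$ of histories,
$\pi(S)=\sum_{h\in S}\pi(h)$ is then the expected total weight of the members
of $S$ on the run. The \emph{future $\pi$-weight} of $h$ is the expected total
weight of the later histories on the run, given that the run passes through
$h$. We apply these terms to pairings through their marginals.

\paragraph{Splitting the cells.}
Give the cells independent uniform signs $\sigma(c)\in\{-1,1\}$. Let $\omega_t$
be the $\mu$-weight of the run's history of length $t$, and put
\[
  \Delta=\max_{t}\Bigl|\sum_{i\geq t}\sigma(c_i)\,\omega_i\Bigr|.
\]
For a fixed run with distinct cells, Doob's inequality bounds the mean of
$\Delta$ over the signs by $2\sqrt n$. By \eqref{eq:spread}, the run repeats a
cell with probability at most $n^2/a$, and always $\Delta\leq n$. We can
therefore fix the signs so that $\E[\Delta]\leq3\sqrt n$.

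Let $C_1$ and $C_2$ be the positive and the negative cells. Write
$\mu=\kappa+\lambda$, where the pairing $\kappa$ holds the pairs with cell in
$C_1$ and $\lambda$ holds those with cell in $C_2$. Then
$|\kappa|\geq(\varepsilon n-3\sqrt n)/2$.

\paragraph{Trimming the pairings.}
To \emph{remove} a set $S$ of histories from a pairing $\pi$ is to delete every
pair with a member in $S$. The result is a pairing, and its mass is smaller by
at most $2\pi(S)$.

Set $\lambda_0=\lambda$. For $0\leq r<R$, obtain $\lambda_{r+1}$ from
$\lambda_r$ by removing the histories whose proper prefixes have total
$\lambda_r$-weight less than $N$. On any run these histories have total weight
at most $N+1$. Thus $|\lambda|-|\lambda_R|\leq2R(N+1)$.

Obtain $\kappa_0$ from $\kappa$ by removing the histories whose future
$\lambda_R$-weight is less than $1$. Stop the run at its first such history.
After that time, the expected $\lambda_R$-weight is less than $1$, so the
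expected $\lambda$-weight is at most $1+2R(N+1)$. The expected $\kappa$-weight
exceeds this by at most $\E[\Delta]$. Including the stopping time itself, we get
\[
  |\kappa|-|\kappa_0|\leq2\bigl(2+2R(N+1)+3\sqrt n\bigr).
\]
For $0\leq j<d$, obtain $\kappa_{j+1}$ from $\kappa_j$ by removing the
histories whose future $\kappa_j$-weight is less than $N$. Stopping at the first
such history shows that this costs at most $2(N+1)$. All these losses add up to
$O(n/s)$, so for large $s$,
\begin{equation}\label{eq:survives}
  |\kappa_d|\geq\varepsilon n/4.
\end{equation}

\paragraph{Fixing the labels on $C_1$.}
Given $y:C_1\to[n]$, call a history of length $t$ a \emph{hit} if its cell $c$
lies in $C_1$ and $y(c)=t$. Let $P_1$ be the restriction of $P$ to histories
with cell in $C_1$, and let $\pi$ be one of the $d+1$ functions
$P_1,\kappa_0,\ldots,\kappa_{d-1}$. For a possibly empty history $e$, put
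\[
  D_\pi(e)=\sum_{h\,:\,h^-=e}\pi(h)\Bigl(\mathbf 1\{h\text{ is a hit}\}-\frac1n\Bigr).
\]
If $y$ is uniformly random, $D_\pi(e)$ has mean zero. Grouping its terms by cell
and using \eqref{eq:spread} bounds its variance by $P(e)^2/a$. Hence
$\sum_e\E|D_\pi(e)|\leq n/\sqrt a$. Fix $y$ with
\[
  \sum_\pi\sum_e|D_\pi(e)|\leq\xi,\qquad\text{where }\xi=(d+1)n/\sqrt a.
\]
If membership of $h$ in a set $S$ is determined by $h^-$, then each of these
functions $\pi$ satisfies
\begin{equation}\label{eq:hits}
  \bigl|\pi(S\cap\text{hits})-\pi(S)/n\bigr|\leq\xi.
\end{equation}
This holds even when $S$ depends on $y$.

Now let $z:C_2\to[n]$ be uniformly random, and let $x$ be the item that agrees
with $y$ on $C_1$ and with $z$ on $C_2$. Define
\[
  w(h)=\E_z[W_h(x)],\qquad u(h)=1-w(h).
\]
Both lie in $[0,1]$, and $w$ is nondecreasing along every run.

\paragraph{Histories that have sold almost everything.}
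Suppose that two partners $h,h'$ are hits. Their bundles sum to at least $1$ at
$x$ for every $z$. Therefore
\begin{equation}\label{eq:halve}
  u(h)+u(h')\leq u(h^-)+u(h'^-)-1\leq u(h^-),
\end{equation}
and one of the two has at most half the unsold amount of $h^-$.

For $0\leq j\leq d$, let $G_j$ be the set of histories with
$\kappa_{d-j}(h)>0$ and $u(h)\leq2^{-j}$. Let $\Phi_j$ be the probability that
the run meets $G_j$, and let $S_j$ be the set of histories with a proper prefix
in $G_j$. By \eqref{eq:survives}, $\Phi_0\geq\varepsilon/4$.

Fix $j<d$ and write $\pi=\kappa_{d-j-1}$. Every member of $G_j$ has future
$\pi$-weight at least $N$. Stopping at the first visit to $G_j$ gives
$\pi(S_j)\geq N\Phi_j$, and \eqref{eq:hits} gives
\[
  \pi(S_j\cap\text{hits})\geq N\Phi_j/n-\xi.
\]
Consider a pair of $\pi$ whose first member is a hit in $S_j$. Both members are
hits, and by \eqref{eq:halve} one of them belongs to $G_{j+1}$. The symmetry of
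$\pi$ yields
\[
  \pi(S_j\cap\text{hits})\leq2P(G_{j+1}\cap\text{hits}).
\]
On any run, all members of $G_{j+1}$ except the first belong to $S_{j+1}$.
Since $P_1(S_{j+1})\leq n\Phi_{j+1}$, another use of \eqref{eq:hits} gives
\[
  P(G_{j+1}\cap\text{hits})\leq\Phi_{j+1}+P_1(S_{j+1}\cap\text{hits})
  \leq2\Phi_{j+1}+\xi.
\]
The last three displays imply $\Phi_{j+1}\geq\Phi_j/s^2-\xi$. Members of $G_d$
have future $\lambda_R$-weight at least $1$, so
\begin{equation}\label{eq:many}
  \lambda_R(S_d)\geq\Phi_d\geq\frac{\varepsilon}{4}\,s^{-4s}-d\xi.
\end{equation}
Every $h\in S_d$ has $u(h^-)\leq2^{-d}=n^{-2}$.

\paragraph{Conditioning on one label.}
For a history $h$ of length $t$ with cell $c\in C_2$ and bundle $B$, put
\[
  b(h)=\E_z[B(x)\mid z(c)=t],\qquad
  \widetilde w(h)=\E_z[W_{h^-}(x)\mid z(c)=t].
\]
Then $w(h)=w(h^-)+b(h)/n$ and $b(h)+\widetilde w(h)\leq1$. Partners $h,h'$ with
cell in $C_2$ have complementary bundles. It follows that
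\begin{equation}\label{eq:partners}
  b(h)+b(h')\geq1,\qquad
  b(h)\geq\widetilde w(h'),\qquad
  \widetilde w(h)+\widetilde w(h')\leq1.
\end{equation}

Call such an $h$ \emph{regular} if $|\widetilde w(h)-w(h^-)|\leq n^{-2}$, and
\emph{irregular} otherwise. Fix $h^-$. The functions $\mathbf 1\{z(c)=t\}-1/n$
for $c\in C_2$ are orthogonal and have squared norm at most $1/n$. The inner
product of $W_{h^-}(x)$ with the function for $c$ is
$(\widetilde w(h)-w(h^-))/n$, where $h$ is an extension with cell $c$. By
Bessel's inequality, the squares of the differences $\widetilde w(h)-w(h^-)$
sum to at most $n$ over the cells. So at most $n^5$ cells give irregular
extensions of $h^-$. By \eqref{eq:spread},
\begin{equation}\label{eq:irregular}
  P(\text{irregular histories})\leq\xi',\qquad\text{where }\xi'=n^6/a.
\end{equation}

\paragraph{Histories that have sold almost nothing.}
For $0\leq r\leq R$, let $\eta_r=s^{-2r}/(2n)$. For large $s$, all these
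thresholds exceed $3n^{-2}$. Let $\beta_r$ be the probability that the run
contains a history $h$ with $\lambda_r(h)>0$ and $w(h^-)<\eta_r$. We claim that
for $r<R$,
\begin{equation}\label{eq:descent}
  \beta_{r+1}\leq\frac2N\,(\beta_r+\xi').
\end{equation}

Call a history $e'$ \emph{rich} if it is regular and $w(e'^-)\geq\eta_r$. By
\eqref{eq:partners}, a history $e$ with a rich partner has
$b(e)\geq\eta_r-n^{-2}\geq\eta_r/2$. Let $X$ be the set of histories $e$ with
cell in $C_2$ that have $b(e)<1/2$ and no rich partner under $\lambda_r$.

Take a run containing a history $h$ with $\lambda_{r+1}(h)>0$ and
$w(h^-)<\eta_{r+1}$. The values $b(e)$ of the proper prefixes $e$ of $h$ with
cell in $C_2$ sum to less than $n\eta_{r+1}\leq1/2$. Thus each is less than
$1/2$, and fewer than $2n\eta_{r+1}/\eta_r=N/2$ of these prefixes have a rich
partner. Their total $\lambda_r$-weight is at least $N$, by the definition of
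$\lambda_{r+1}$. The run therefore has $\lambda_r$-weight at least $N/2$ in $X$,
and so
\[
  \lambda_r(X)\geq N\beta_{r+1}/2.
\]

Let $e'$ be a $\lambda_r$-partner of a member of $X$. By \eqref{eq:partners},
$b(e')>1/2$. Since $e'$ is not rich, it is irregular or belongs to
\[
  Y=\{e':\lambda_r(e')>0,\ w(e'^-)<\eta_r,\ b(e')>1/2\}.
\]
A run meets $Y$ at most once, because $w(e')>1/(2n)\geq\eta_r$ for every
$e'\in Y$. Hence $P(Y)\leq\beta_r$. The symmetry of $\lambda_r$ and
\eqref{eq:irregular} give $\lambda_r(X)\leq\beta_r+\xi'$, which proves
\eqref{eq:descent}. As $\beta_0\leq1$ and $N\geq4$, we obtain
\begin{equation}\label{eq:few}
  \beta_R\leq(2/N)^R+\xi'.
\end{equation}

\paragraph{Comparing the two bounds.}
Let $(h,h')$ be a pair of $\lambda_R$ with $h\in S_d$. If both histories are
regular, the last inequality in \eqref{eq:partners} gives
\[
  w(h'^-)\leq u(h^-)+2n^{-2}\leq3n^{-2}<\eta_R.
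\]
The histories $h'$ with $w(h'^-)<\eta_R$ have $\lambda_R$-mass at most
$n\beta_R$. The pairs with an irregular member have mass at most $2\xi'$.
Combining this with \eqref{eq:many} and \eqref{eq:few},
\[
  \frac{\varepsilon}{4}\,s^{-4s}
  \leq n\Bigl(\frac{s^2}{2n}\Bigr)^{R}+d\xi+(n+2)\xi'.
\]
The left side is $2^{-O(s\log s)}$, while the first term on the right is
$2^{-\Omega(s^{3/2})}$. Choose $s$ so that this term is less than half of the
left side. The other two terms tend to zero as $a\to\infty$, so a large $a$ gives
a contradiction. Neither choice depends on $k$ or on the plan. This proves
\cref{lem:pairing}.

\section{A matching online rule}\label{sec:rule}

The rule below adapts known ideas. It uses the thresholds and mirror argument
of Correa and Cristi~\cite{CC}, recursively generated scores as in MacRury et
al.~\cite{MNPSSS}, and the symmetric bidding argument of Feldman et
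al.~\cite{FFGL}. As in Kroll et al.~\cite{KMRS}, the analysis splits a bundle
in two and then in two again. We do not optimize the constant.

\begin{theorem}\label{thm:lower}
For independent $\alpha$-subadditive buyers, there is an online rule with
$\E[\ALG]\geq\E[\OPT]/(8\alpha^2)$ under every arrival order. If the seller may
take items back from earlier buyers, there is a rule with
$\E[\ALG]\geq\E[\OPT]/(4\alpha)$.
\end{theorem}
\begin{proof}
Treating units as distinct items, we may assume $k=1$ and regard bundles as
sets. Given $v_t$, draw fresh valuations for the other buyers and compute buyer
$t$'s bundle in an optimal allocation, with ties broken in a fixed way. Let
$X_t$ be this bundle with probability $1/2$ and the empty set otherwise. The
pairs $(v_t,X_t)$ are independent, and
\[
  \sum_t\E[v_t(X_t)]=\tfrac12\E[\OPT],\qquad
  \sum_t\Pr(j\in X_t)\leq\tfrac12\quad\text{for every item }j.
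\]

Form an infinite tree in which every vertex has two children for each buyer
$t$, each carrying an independent copy of $X_t$. For an item $j$, let $Z(j)$ be
the length of the longest downward path from the root whose vertices, other than
the root, all carry sets containing $j$. This is the height of a branching
process whose number of offspring has mean at most $1$ and is zero with positive
probability. It is therefore finite almost surely.

Buyer $t$ draws an independent copy $Z_t$ of the vector $Z$. She bids
$1+Z_t(j)$ on each $j\in X_t$ and zero on the other items. Conditioning on the
first level of the tree shows that $Z$ is distributed as the coordinatewise
maximum of two independent profiles of such bids. Before any buyer arrives, the
rule simulates one profile of bids and records its coordinatewise maximum $q$.
It gives each item $j$ to the first buyer whose bid exceeds $q(j)$.

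Fix a buyer $t$. Let $p$ be the coordinatewise maximum of the other buyers'
actual bids and a fresh independent copy of her own bid. Then $p$ and $q$ are
independent, identically distributed, and independent of $(v_t,X_t,Z_t)$. The
vector $Z'=\max\{p,q\}$ has the distribution of $Z$. Put
\[
  U=\{j\in X_t:Z_t(j)\geq Z'(j)\}.
\]
Exchanging $Z_t$ and $Z'$ gives a set whose union with $U$ is $X_t$ and which has
the same distribution as $U$ given $(v_t,X_t)$. Hence
\[
  \E[v_t(U)]\geq\frac{\E[v_t(X_t)]}{2\alpha}.
\]
In every arrival order, buyer $t$ receives all of
$U'=\{j\in U:p(j)\leq q(j)\}$. Indeed, on such an item her bid exceeds $q(j)$ and
no other bid does. Exchanging $p$ and $q$ leaves $U$ unchanged and turns $U'$ into
a set whose union with $U'$ is $U$. Therefore
\[
  \E[v_t(U')]\geq\frac{\E[v_t(U)]}{2\alpha}\geq\frac{\E[v_t(X_t)]}{4\alpha^2}.
\]
Summing over the buyers proves the first claim.

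For the second claim, use the same bids and let a highest bidder so far hold each
item. Buyer $t$ bids strictly more than every other buyer on each item of $U$, so
she ends with all of $U$. The welfare is at least
$\sum_t\E[v_t(X_t)]/(2\alpha)=\E[\OPT]/(4\alpha)$.
\end{proof}

\paragraph{Use of AI.}
An AI system developed and wrote this note. The proofs have not been checked in a
proof assistant.

\end{document}
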